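# The exact order of strong approximation for scalar SDEs with measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the terminal value of a scalar SDE can be approximated from $n$ values of the driving Brownian motion. We prove an $L^1$ lower bound for every locally bounded measurable drift, under purely local assumptions. For additive noise and a drift that is periodic or Lipschitz outside a compact set, the bound is attained up to a constant in every $L^p$. In particular, every jump of the drift forces an error of order at least $n^{-3/4}$, and the convergence rate characterizes the Besov regularity of the drift. For a class containing all piecewise Lipschitz drifts, we also find the exact asymptotic constant of the minimal $L^2$ error.

## 1. Results

Let $W$ be a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $\mu,\sigma$ be Borel functions and let $X$ be a continuous adapted solution of
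$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R,\quad t\in[0,1].\tag{1}$$
For $1\le p<\infty$, let $\|\cdot\|_p$ be the $L^p(\mathbb P)$ norm and put
$$e_p(n)=\inf_{t_1,\dots,t_n\in[0,1]}\ \inf_{g\text{ measurable}}\|X_1-g(W_{t_1},\dots,W_{t_n})\|_p .$$
Let $e_p^*(n)\le e_p(n)$ be the same infimum when $g$ may also use the integrals $\int_0^{t_j}W_s\,ds$.

### Previous results

**Jumps.** Müller-Gronbach and Yaroslavtseva [12] obtained the rate $3/4$ for piecewise Lipschitz drifts with piecewise Lipschitz derivative. In [13] they proved $e_1(n)\ge cn^{-3/4}$ when $\sigma=1$ and such a drift is bounded, increasing and has a jump. Ellinger [5] removed boundedness and monotonicity.

The strongest later result I know is Ellinger's [6, Theorem 4]. It gives the $L^2$ bound $e_2(n)\ge cn^{-3/4}$ if $\mu/\sigma-\sigma'/2$ jumps at a point reached by $X$. It requires $\mu$ and $\sigma'$ to be Lipschitz on both sides of that point. It also requires a global bi-Lipschitz transformation of (1) into an equation with Lipschitz coefficients.

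**Fractional regularity.** For $\sigma=1$ and bounded drifts of Hölder or Sobolev regularity $\alpha\in(0,1)$, the Euler scheme has rate $(1+\alpha)/2-\varepsilon$ [1, 4]. Ellinger, Müller-Gronbach and Yaroslavtseva [7, 8] constructed particular drifts for which this is essentially optimal. The bounds in [8] also hold for $e_1^*$.

**Smooth coefficients.** Exact constants are given in [3, 11], and local lower bounds of order $1/n$ in [9].

### A lower bound for every drift

We assume only the following.

**(L)** There is an open interval $I$ on which $\mu$ is locally bounded and $\sigma$ is locally Lipschitz and nonzero, and $X$ visits $I$ with positive probability.

Nothing is assumed outside $I$, not even uniqueness. Let $\varphi$ be a primitive of $1/\sigma$ on $I$, and define on $\varphi(I)$ the Lamperti drift
$$b=(\mu/\sigma-\sigma'/2)\circ\varphi^{-1},$$
with $\sigma'=0$ where the derivative does not exist. If $\sigma=1$ we take $b=\mu$.

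For $f\in L^2(\mathbb R)$ with Fourier transform $\hat f(k)=\int e^{-ikx}f(x)\,dx$, and for $d\in\{1,2\}$ and real $n\ge1$, put
$$S_d(f,n)=\Big(\frac1{2\pi}\int_{\mathbb R}\frac{k^{2d}}{(n+k^2)^{d+1}}\,|\hat f(k)|^2\,dk\Big)^{1/2}.$$

**Theorem 1.** Assume (L) and let $\chi\in C_c^\infty(\varphi(I))$. There are $c,C>0$ such that for all $n$:

- (a) $e_1(n)\ge c\,\big(n^{-1}+S_1(\chi b,n)\big)$, provided $b$ is not a.e. constant on $\varphi(I)$;
- (b) $e_1^*(n)\ge c\,S_2(\chi b,n)-Cn^{-1}$.

**Corollary 1.** Assume (L). If $\mu/\sigma-\sigma'/2$ has distinct one-sided essential limits at some point of $I$, then $e_1(n)\ge e_1^*(n)\ge cn^{-3/4}$ for some $c>0$ and all $n$.

This contains the $n^{-3/4}$ lower bounds of [5, 6, 13]. Compared with [6], it drops the piecewise smoothness and the global hypothesis, replaces $L^2$ by $L^1$, and allows integrals of $W$.

### The bound is sharp drift by drift

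In Theorems 2 and 3 we take $\sigma=1$ and $\mu=b$. Write $f_h$ for the convolution of $f$ with $(2\sqrt h)^{-1}e^{-|x|/\sqrt h}$. Then
$$f=f_h-hf_h''\ \text{ a.e.},\qquad S_1(f,1/h)=h\|f_h'\|_{L^2}\ \text{ for } f\in L^2.\tag{2}$$
We use the following global condition.

**(G)** $b=\ell+f$, where $\ell$ is Lipschitz and the functions $f$, $\ell f$ and $F(x)=\int_0^xf$ are bounded.

Every bounded Borel function $b$ satisfies (G): take $\ell=b_1$, so that $f=-b_1''$. So does the sum of a Lipschitz function and a bounded Borel function with compact support.

**Theorem 2.** Let $1\le p<\infty$.

(a) Under (G), equidistant nodes achieve
$$e_p(n)\le \frac Cn\Big(1+\int_{\mathbb R}\frac{b_{1/n}'(y)^2}{1+y^2}\,dy\Big)^{1/2}.$$

(b) Let $b$ be locally bounded and not a.e. constant. Let $K$ be a compact interval such that either $b$ is Lipschitz on both components of $\mathbb R\setminus K$, or $b$ has period $|K|>0$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $K$. Then
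$$e_p(n)\asymp n^{-1}+S_1(\chi b,n).$$
If $b$ has period $2\pi$ and Fourier coefficients $\beta_k$, this reads
$$e_p(n)^2\asymp\sum_{k\in\mathbb Z}\frac{k^2|\beta_k|^2}{(n+k^2)^2}.\tag{3}$$

Theorem 2 transfers to Lipschitz $\sigma$ with $0<\inf|\sigma|\le\sup|\sigma|<\infty$, with the hypotheses imposed on the Lamperti drift, because $\varphi$ is then bi-Lipschitz.

**Corollary 2 (inverse theorem).** In the setting of Theorem 2(b), for $0<s<1$:

1. $e_p(n)=O(n^{-(1+s)/2})$ if and only if $\chi b\in B^s_{2,\infty}(\mathbb R)$.
2. $\sum_n n^se_p(n)^2<\infty$ if and only if $\chi b\in H^s(\mathbb R)$.
3. $e_p(n)=O(1/n)$ if and only if $\chi b\in H^1(\mathbb R)$.

### The exact constant

Let $p_t$ be the continuous density of $X_t$, let $X^{t,x}$ be the solution started from $x$ at time $t$, and put
$$Q(t,x)=\lim_{y\to x}\mathbb E\Big|\frac{X_1^{t,y}-X_1^{t,x}}{y-x}\Big|^2 .$$
Both exist by Lemmas 1 and 2 below.

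**Theorem 3.** Let $b$ be the sum of a Lipschitz function and a compactly supported function of bounded variation. Put
$$\rho(t)=\sum_{\xi\in\mathbb R}\big(b(\xi+)-b(\xi-)\big)^2p_t(\xi)\,Q(t,\xi),\qquad \kappa=\frac{13\sqrt2-15\log(1+\sqrt2)}{45\sqrt\pi}.$$
Then
$$\lim_{n\to\infty}n^{3/4}e_2(n)=\sqrt\kappa\,\Big(\int_0^1\rho(t)^{2/5}dt\Big)^{5/4}.$$
If the nodes are fixed to be $i/n$, the corresponding limit is $(\kappa\int_0^1\rho)^{1/2}$.

This covers every drift in [5, Theorem 1] and allows infinitely many jumps. All our results concern deterministic nodes. Adaptive nodes can give better rates [14].

### Methods and credit

Resampling Brownian bridges is the technique of [13]. The reduction of the $L^2$ error, up to constants, to one-step variances is due to [6]. Fourier analysis of such variances appears for particular drifts in [7, 8]. Localization of lower bounds goes back to [9], and removal of the drift to Zvonkin [15]. Quantile grids are classical [3]. The number $\kappa$ was found by Ivanovs and Podolskij [10] for Brownian occupation times.

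The main new tool is a bounded test martingale that is orthogonal to the data and, by monotonicity of the flow, positively correlated with the solution. It gives local $L^1$ lower bounds without using any upper bound on the error.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They never depend on $n$, on the step size $h\in(0,1]$, or on the nodes. We use Itô's formula for $C^1$ functions with locally Lipschitz derivative, which follows from the Itô–Tanaka and occupation formulas.

In Sections 2 and 3, $b$ satisfies (G) and we consider
$$dY_t=b(Y_t)\,dt+dW_t.\tag{4}$$
The function $G(x)=\int_0^xe^{-2F}$ is bi-Lipschitz, and $G$ and $G^{-1}$ have Lipschitz derivatives. A process $Y$ solves (4) if and only if $U=G(Y)$ solves
$$dU=\tilde b(U)\,dt+\tilde\sigma(U)\,dW,\qquad \tilde b=(G'\ell)\circ G^{-1},\quad\tilde\sigma=G'\circ G^{-1}.\tag{5}$$
Both coefficients are Lipschitz, since $(G'\ell)'=G'(\ell'-2f\ell)$, and $\inf\tilde\sigma>0$.

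Hence (4) has pathwise uniqueness, also up to stopping times. Its solutions $Y^{t,x}$ are measurable functions of $x$ and of the increments of $W$ after $t$, and they have the flow property. Write $Y^x=Y^{0,x}$. Since $b$ has linear growth, for every $q<\infty$,
$$\Big\|\sup_{s\le1}|b(Y^x_s)|\Big\|_q\le C_q(1+|x|),\qquad \Big\|\sup_{s\le h}|Y_s^x-x|\Big\|_q\le C_q(\sqrt h+h|x|).\tag{6}$$

**Lemma 1.** The quotient $D^{t,x,y}=(Y_1^{t,x}-Y_1^{t,y})/(x-y)$ extends to a continuous map $[0,1]\times\mathbb R^2\to L^2(\mathbb P)$. It is positive, and $\sup_{t,x,y}\mathbb E(D^{t,x,y})^q<\infty$ for every real $q$.

*Proof.* For Lipschitz $u$, fix a bounded Borel version of $u'$ and put $u[x,y]=\int_0^1u'(\lambda x+(1-\lambda)y)\,d\lambda$. Let $U^{t,x}=G(Y^{t,x})$. For $s\ge t$ put $\theta_s=\tilde\sigma[U^{t,x}_s,U^{t,y}_s]$ and $\gamma_s=\tilde b[U^{t,x}_s,U^{t,y}_s]$, and let both vanish for $s<t$. Solving the linear equation for $U^{t,x}-U^{t,y}$ gives
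$$D^{t,x,y}=\frac{G[x,y]}{G[Y_1^{t,x},Y_1^{t,y}]}\exp\Big(\int_0^1\theta\,dW+\int_0^1(\gamma-\tfrac12\theta^2)\,ds\Big).$$
We take this as the definition when $x=y$. Positivity and the moment bounds follow because $\theta$ and $\gamma$ are uniformly bounded.

On $[t,1]$ the process $Z=\lambda U^{t,x}+(1-\lambda)U^{t,y}$ has diffusion coefficient at least $\inf\tilde\sigma$. The Tanaka and occupation formulas therefore give $\mathbb E\int_t^1|\psi(Z_s)|\,ds\le C\|\psi\|_{L^1}$, locally uniformly in the parameters.

Approximate $\tilde\sigma'$ and $\tilde b'$ by bounded continuous functions with error small in $L^1(\mathbb R)$, and use the continuity in probability of $U^{t,x}$ in $(t,x)$. It follows that $\theta$ and $\gamma$ depend continuously on $(t,x,y)$ in $L^1(\mathbb P\otimes ds)$, and hence in $L^2(\mathbb P\otimes ds)$. So $D$ is continuous in probability, and by the moment bounds also in $L^2$. ∎

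**Lemma 2.** $Y_t^x$ has a density $p_t(y)$ that is jointly continuous on $(0,1]\times\mathbb R$, and $p_t\le Ct^{-1/2}$. If $b$ is bounded, $C$ depends only on $\sup|b|$.

*Proof.* Let $g_t$ be the heat kernel and $Y=Y^x$. For $\psi\in C_c^\infty$, Itô's formula gives
$$\mathbb E\psi(Y_t)=g_t*\psi(x)+\int_0^t\mathbb E\big[b(Y_s)\,(g'_{t-s}*\psi)(Y_s)\big]ds.$$
Since $\|g_t\|_{L^2}\le Ct^{-1/4}$ and $\|g_t'\|_{L^2}\le Ct^{-3/4}$, the variable $Y_t$ has a density with $L^2$ norm at most $Ct^{-1/4}$. Two applications of Cauchy–Schwarz now give
$$\mathbb E|b(Y_s)g'_{t-s}(Y_s-y)|\le Cs^{-1/8}\|g'_{t-s}\|_{L^4}\le Cs^{-1/8}(t-s)^{-7/8}.$$
By Fubini's theorem,
$$p_t(y)=g_t(x-y)+\int_0^t\mathbb E[b(Y_s)g'_{t-s}(Y_s-y)]\,ds,$$
and the integral is bounded by $C$. The integrands are uniformly integrable in $s$, locally uniformly in $t>0$, which gives continuity. ∎

For a compact interval $J$, let $J_r$ be its closed $r$-neighbourhood.

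**Lemma 3.** Let $|b|\le M$, $r>0$ and $T\in(0,1]$. There is $c>0$ such that, for all $x\in J$, all $t\in[T/4,T]$ and all bounded Borel $\psi\ge0$ vanishing outside $J$,
$$\mathbb E\big[\psi(Y_t^x);\ Y_s^x\in J_r\text{ for all }s\le t\big]\ge c\int\psi .$$

*Proof.* Put $B=x+W$ and
$$\zeta=\psi(B_t)\mathbf 1\{B_s\in J_r\ \forall s\le t\},\qquad \mathcal E^\pm=\exp\Big(\pm\int_0^tb(B)\,dW-\frac12\int_0^tb(B)^2ds\Big).$$
Since $\mathcal E^+\mathcal E^-\ge e^{-M^2}$, we have $(\mathbb E\zeta)^2\le e^{M^2}\,\mathbb E[\zeta\mathcal E^+]\,\mathbb E[\zeta\mathcal E^-]$. By Girsanov's theorem, $\mathbb E[\zeta\mathcal E^+]$ is the quantity to be bounded, and Lemma 2 for the drift $-b$ gives $\mathbb E[\zeta\mathcal E^-]\le C\int\psi$. Finally, $\mathbb E\zeta\ge c\int\psi$, because the Dirichlet heat kernel of $J_r$ is continuous and positive in the interior. ∎

## 3. The variance left in one step

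Let $\Gamma_h=W_h$ if $d=1$, and $\Gamma_h=(W_h,\int_0^hW_s\,ds)$ if $d=2$. Put $\Pi_hZ=Z-\mathbb E[Z\mid\Gamma_h]$, which is a contraction on $L^2(\mathbb P)$. Define
$$v_h(x)=\mathbb E|\Pi_hY_h^x|^2=\mathbb E\Big|\Pi_h\int_0^hb(Y_s^x)\,ds\Big|^2,\qquad m(k)=\mathbb E\Big|\Pi_1\int_0^1e^{ikW_s}ds\Big|^2 .$$

**Lemma 4.** $m(k)\asymp k^{2d}(1+k^2)^{-d-1}$ on $\mathbb R$.

*Proof.* The process $W$ is the independent sum of a linear function of $\Gamma_1$ and a Gaussian process with support $N=\{w\in C[0,1]:w(0)=0,\ \Gamma_1(w)=0\}$. So a continuous functional of $W$ that is a.s. a function of $\Gamma_1$ is constant on $N$. Neither $\int_0^1w^d$ nor, for $k\ne0$, $\int_0^1e^{ikw}$ is constant on $N$. Thus the continuous function $m$ is positive for $k\neq0$, and Taylor expansion gives
$$\lim_{k\to0}k^{-2d}m(k)=(d!)^{-2}\,\mathbb E\Big|\Pi_1\int_0^1W_s^d\,ds\Big|^2>0.$$

The conditional variance of $W_s$ given $\Gamma_1$ is $s(1-s)$ for $d=1$ and $s(1-s)(1-3s(1-s))$ for $d=2$. Both are at least $s(1-s)/4$. Therefore $|\mathbb E[\int_0^1e^{ikW_s}ds\mid\Gamma_1]|\le Ck^{-2}$, and as $|k|\to\infty$,
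$$m(k)=\int_0^1\!\!\int_0^1e^{-k^2|s-t|/2}\,ds\,dt+O(k^{-4})\sim4k^{-2}.\qquad∎$$

**Lemma 5.** For $\chi\in C_c^\infty(\mathbb R)$,
$$\Big|\Big(\int\chi^2v_h\Big)^{1/2}-\Big(\frac{h^2}{2\pi}\int|\widehat{\chi b}(k)|^2m(k\sqrt h)\,dk\Big)^{1/2}\Big|\le Ch^{3/2}.\tag{7}$$
In particular, $(h^{-1}\int\chi^2v_h)^{1/2}\ge cS_d(\chi b,1/h)-Ch$.

*Proof.* By (6), a solution started in $\operatorname{supp}\chi$ leaves a fixed neighbourhood of this set before time $h$ with probability $O(h^q)$ for every $q$. We may therefore set $b=0$ outside that neighbourhood and assume $|b|\le M$.

Fix $x$. Put $Y=Y^x$, $Z=x+W$, $B(y)=\int_x^yb$ and $\Theta(y)=\int_x^yB$. By Itô's formula,
$$\frac12\int_0^h\big(b(Y)-b(Z)\big)ds=\Theta(Y_h)-\Theta(Z_h)-\int_0^h\big(B(Y)-B(Z)\big)dW-\int_0^hB(Y)b(Y)\,ds .$$
Here $|Y-Z|\le Mh$, the function $B$ is $M$-Lipschitz, and $B(x)=0$. So the difference $\Theta(Y_h)-\Theta(Z_h)$ and both integrals on the right have $L^2$ norm at most $Ch^{3/2}$, uniformly in $x$.

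Also $|\chi(x)-\chi(Z_s)|\,|b(Z_s)|\le M|\chi(x)-\chi(x+W_s)|$, and the right side has norm at most $C\sqrt s$ in $L^2(dx\otimes\mathbb P)$. Hence
$$\chi(x)\,\Pi_hY_h^x=\Pi_h\int_0^h(\chi b)(x+W_s)\,ds+O(h^{3/2})\quad\text{in }L^2(dx\otimes\mathbb P).$$
The Fourier transform in $x$ of the main term is $\widehat{\chi b}(k)\,\Pi_h\int_0^he^{ikW_s}ds$. Plancherel's theorem and Brownian scaling give (7). Lemma 4 gives the last claim. ∎

**Lemma 6.** Let $d=1$. If $b$ is bounded and not a.e. constant on a compact interval $J$, then $\liminf_{h\to0}h^{-3}\int_Jv_h>0$.

*Proof.* Suppose first that $\chi b\notin H^1$ for some $\chi\in C_c^\infty(J^\circ)$. Then $h^{-1}S_1(\chi b,1/h)\to\infty$ by monotone convergence, and Lemma 5 gives the claim.

Otherwise $b\in H^1_{\rm loc}(J^\circ)$. By Lemma 2 we may change $b$ on a null set, so that on compact subsets of $J^\circ$ it has modulus of continuity $o(\delta^{1/2})$. Choose $\psi\in C_c^\infty(J^\circ)$ with $\int\psi'b\ne0$. Since $|Y^x_s-x-W_s|\le Ch$ for $s\le h$, we have, uniformly for $x\in\operatorname{supp}\psi$,
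$$\Big\|\int_0^h\big(b(Y^x_s)-b(x+W_s)\big)ds\Big\|_2=o(h^{3/2}).$$
The function $u(w)=\int\psi(x)b(x+w)\,dx$ has bounded derivatives of all orders, and $u'(0)\neq0$. Thus, in $L^2(\mathbb P)$,
$$\int\psi(x)\,\Pi_hY_h^x\,dx=\Pi_h\int_0^hu(W_s)\,ds+o(h^{3/2})=u'(0)\,\Pi_h\int_0^hW_s\,ds+o(h^{3/2}).$$
The last main term has norm $|u'(0)|h^{3/2}/\sqrt{12}$. The left side has norm at most $\|\psi\|_{L^2}(\int_Jv_h)^{1/2}$. ∎

## 4. The lower bound

Assume (L). Fix a nondegenerate compact interval $J\subset\varphi(I)$ and $r>0$ with $J_{5r}\subset\varphi(I)$. Put $\bar b=b\mathbf 1_{J_{5r}}$ and $M=\sup|\bar b|$. In this section $Y^{t,x}$, $D$ and $v_h$ refer to the drift $\bar b$.

While $X$ stays in a compact subinterval of $I$, the process $\varphi(X)$ solves (4). By path continuity, $\mathbb P(X_{t_*}\in I)>0$ for some $t_*<1$. A solution of (4) with bounded drift has a law equivalent to Wiener measure. Apply this to $b$ truncated outside a sufficiently large compact subinterval of $\varphi(I)$, and use local uniqueness. It follows that
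$$E_0=\{X_{t_0}\in\varphi^{-1}(J)\}$$
has positive probability for every $t_0\in(t_*,1)$. Fix such a $t_0$ with $MT\le r$, where $T=1-t_0$.

**Proposition.** Put $h=T/(4n)$ and $\varepsilon^2=h^{-1}\int_Jv_h$. For every $c_0>0$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$ and $\varepsilon\ge c_0h$, then $e_1(n)\ge c\varepsilon$ in the case $d=1$, and $e_1^*(n)\ge c\varepsilon$ in the case $d=2$.

*Proof.* We work under $\mathbb P(\cdot\mid E_0)$, which costs only the factor $\mathbb P(E_0)$. On $[t_0,1]$ let $Y$ solve (4) with drift $\bar b$ and $Y_{t_0}=\varphi(X_{t_0})\in J$. Then $Y=\varphi(X)$ until $Y$ leaves $J_{5r}^\circ$. Put $R_t=Y_{t_0}+W_t-W_{t_0}$, so that $|Y-R|\le r$.

**Step 1: enlarging the data.** Fix nodes $t_1,\dots,t_n$, and put $s_i=t_0+ih$ for $0\le i\le4n$. Call the cell $[s_{i-1},s_i]$ *free* if $i>n$ and its interior contains no node. At least $2n$ cells are free.

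Let $\Gamma^{(i)}$ be the statistic $\Gamma_h$ of the process $W_{s_{i-1}+\cdot}-W_{s_{i-1}}$. Let $\mathcal H$ be generated by $\mathcal F_{t_0}$, all the $\Gamma^{(i)}$, and all increments of $W$ within cells that are not free. Every admissible approximation is $\mathcal H$-measurable. So is the event
$$A=\{R_{s_j}\in J_{3r}\text{ for all }j\}.$$

**Step 2: a bounded test variable.** Put $\mathcal G_i=\mathcal F_{s_{i-1}}\vee\sigma(\Gamma^{(i)})$ and $\eta_i=Y_{s_i}-\mathbb E[Y_{s_i}\mid\mathcal G_i]$. Then
$$|\eta_i|\le2Mh\le C\varepsilon,\qquad\mathbb E[\eta_i^2\mid\mathcal F_{s_{i-1}}]=v_h(Y_{s_{i-1}}).$$
For a free cell define
$$O_i=\{Y_{s_{i-1}}\in J,\ \ Y_t\in J_r\text{ on }[t_0,s_{i-1}],\ \ |W_{s_i}-W_{s_{i-1}}|\le r\}\in\mathcal G_i .$$
For the other cells put $O_i=\emptyset$. The variables $\zeta_i=\mathbf 1_{O_i}\eta_i$ are martingale differences. Let $V=\sum_i\mathbb E[\zeta_i^2\mid\mathcal F_{s_{i-1}}]$. By Lemma 3, for large $n$,
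$$\mathbb EV\ge cn\int_Jv_h-Cnh^2\,\mathbb P(|W_h|>r)\ge c\varepsilon^2 .$$
With $\psi=v_h\mathbf 1_J$ we have $V\le\sum_j\psi(Y_{s_j})$. By Lemma 2,
$$\mathbb E\Big[\sum_{j\ge i}\psi(Y_{s_j})\Bigm|\mathcal F_{s_i}\Big]\le4M^2h^2+Ch\varepsilon^2\sum_{l=1}^{4n}(lh)^{-1/2}\le C\varepsilon^2 .$$
Thus $\mathbb EV\le C\varepsilon^2$ and, on expanding the square, $\mathbb EV^2\le C\varepsilon^4$.

For $\Lambda>0$ let $\tau$ be the first $k$ with $|\sum_{i\le k}\zeta_i|>\Lambda\varepsilon$, with $\tau=\infty$ if there is none. Put
$$Z=\sum_ia_i\eta_i,\qquad a_i=\mathbf 1_{O_i}\mathbf 1\{i\le\tau\}.$$
Each $a_i$ is $\mathcal G_i$-measurable. Doob's inequality gives $\mathbb P(\tau<\infty)\le C\Lambda^{-2}$, so
$$\mathbb EZ^2\ge\mathbb E[V;\tau=\infty]\ge c\varepsilon^2-C\varepsilon^2/\Lambda .$$
Fixing $\Lambda$ large, we obtain
$$|Z|\le C\varepsilon,\qquad\mathbb EZ^2=\sum_i\mathbb E[a_i\eta_i^2]\ge c\varepsilon^2.\tag{8}$$

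If cell $i$ is free, $\mathcal H$ is contained in the $\sigma$-field generated by $\mathcal G_i$ and the increments of $W$ after $s_i$. These increments are independent of $\mathcal F_{s_i}$, and $\mathbb E[a_i\eta_i\mid\mathcal G_i]=0$. Therefore
$$\mathbb E[Z\mid\mathcal H]=0.\tag{9}$$

**Step 3: positive correlation.** On $O_i$ we have $R_{s_j}\in J_{2r}$ for all $j\le i$. Hence, on $O_i$, we have $\mathbb E[Y_1\mathbf 1_A\mid\mathcal F_{s_i}]=u_i(Y_{s_i},R_{s_i})$, where
$$u_i(y,w)=\mathbb E[Y_1^{s_i,y}\mathbf 1_{A_i(w)}],\qquad A_i(w)=\{w+W_{s_j}-W_{s_i}\in J_{3r}\ \forall j>i\}.$$
For $w\in J_{2r}$ we have $\mathbb P(A_i(w))\ge c$, since a Brownian motion stays in $[-r,r]$ for unit time with positive probability. For $y\ne y'$, Cauchy–Schwarz and Lemma 1 give
$$\frac{u_i(y,w)-u_i(y',w)}{y-y'}=\mathbb E[D^{s_i,y,y'}\mathbf 1_{A_i(w)}]\ge\frac{\mathbb P(A_i(w))^2}{\mathbb E[1/D^{s_i,y,y'}]}\ge c .$$
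The variables $a_i$, $R_{s_i}$ and $Y_{s_i}-\eta_i$ are $\mathcal G_i$-measurable. Therefore
$$\mathbb E[Y_1\mathbf 1_Aa_i\eta_i]=\mathbb E\Big[a_i\eta_i\big(u_i(Y_{s_i},R_{s_i})-u_i(Y_{s_i}-\eta_i,R_{s_i})\big)\Big]\ge c\,\mathbb E[a_i\eta_i^2].$$
Sum over $i$ and use (8) and (9). For every bounded $\mathcal H$-measurable $H$ we get
$$C\varepsilon\,\mathbb E[|Y_1-H|\mathbf 1_A]\ge\mathbb E[(Y_1-H)\mathbf 1_AZ]=\mathbb E[Y_1\mathbf 1_AZ]\ge c\varepsilon^2.\tag{10}$$

**Step 4: return to $X$.** Given an approximation $\hat X$, project it onto the compact interval $\varphi^{-1}(J_{5r})$ and apply $\varphi$. Call the result $H$.

Let $\Omega'$ be the event that $W$ oscillates by less than $r$ on every cell. Its complement has probability at most $Cne^{-cn}$. On $A\cap\Omega'$ the process $Y$ stays in $J_{5r}^\circ$, so $Y_1=\varphi(X_1)$ and $|Y_1-H|\le C|X_1-\hat X|$. Since $\|Y_1-H\|_2\le C$, inequality (10) gives
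$$\mathbb E|X_1-\hat X|\ge c\varepsilon-C(ne^{-cn})^{1/2}.$$
As $\varepsilon\ge c_0h$, the last term is negligible for large $n$. ∎

**Proof of Theorem 1.** Choose $J\supset\operatorname{supp}\chi$. Since $1/h=4n/T$, we have $S_d(\chi b,1/h)\asymp S_d(\chi b,n)$. Lemma 5 gives
$$\varepsilon\ge cS_d(\chi b,n)-C/n.\tag{11}$$

For (a), choose $J$ so large that $b$ is not a.e. constant on it. Lemma 6 gives $\varepsilon\ge c/n$ for large $n$. Together with (11), this yields $\varepsilon\ge c(n^{-1}+S_1(\chi b,n))$, and the Proposition applies. Small $n$ are covered because $e_1(n)$ is nonincreasing.

For (b), take $C_1$ so large that $S_2(\chi b,n)\ge C_1/n$ implies $\varepsilon\ge cS_2(\chi b,n)\ge h$, by (11). For such $n\ge n_0$ the Proposition applies. For all other $n$ the claimed bound is nonpositive once $C$ is large enough. ∎

**Proof of Corollary 1.** Let $\xi$ be the corresponding jump point of $b$, and take $\chi=1$ near $\xi$. Choose $\Phi\in C_c^\infty(\mathbb R)$ with $\Phi(0)=1$ and $\int\Phi=0$. Put $\phi_n(x)=\sqrt n\,\Phi'(\sqrt n(x-\xi))$. Then
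$$\int\chi b\,\phi_n\to b(\xi-)-b(\xi+)\neq0.$$
By Plancherel's theorem and Cauchy–Schwarz,
$$\Big|\int\chi b\,\phi_n\Big|^2\le S_2(\chi b,n)^2\,\frac{n^{3/2}}{2\pi}\int|\widehat{\Phi'}(z)|^2\frac{(1+z^2)^3}{z^4}\,dz .$$
The last integral is finite because $\widehat{\Phi'}$ vanishes to second order at $0$. So $S_2(\chi b,n)\ge cn^{-3/4}$ for large $n$. Theorem 1(b) and the monotonicity of $e_1^*(n)$ finish the proof. ∎

## 5. The upper bound

We use three martingale inequalities; see [2]. For $p\ge2$, martingale differences $\eta_i$, and nonnegative random variables $z_i$,
$$\Big\|\sum\eta_i\Big\|_p^2\le C_p\sum\|\eta_i\|_p^2,\tag{12}$$
$$\mathbb E\Big|\sum\eta_i\Big|^p\le C_p\,\mathbb E\Big(\sum\mathbb E_{i-1}\eta_i^2\Big)^{p/2}+C_p\sum\mathbb E|\eta_i|^p,\tag{13}$$
$$\Big\|\sum\mathbb E_{i-1}z_i\Big\|_{p/2}\le C_p\Big\|\sum z_i\Big\|_{p/2}.\tag{14}$$
Below, $h=1/n$ and $\mathbb E_{i}$ is conditional expectation given $\mathcal F_{ih}$.

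**Proof of Theorem 2(a).** We may assume $p\ge2$. With $b=\ell+f$ as in (G), put
$$g=(f_h')^2,\qquad\omega(y)=h^{-1/2}(1+|y|/\sqrt h)^{-4},\qquad\psi=\omega*g,$$
and
$$\lambda(x)=(1+|x|)^4+\psi(x)\mathbf 1\{|x|\le h^{-1/2}\},\qquad \mathcal I=1+\int\frac{g(y)}{1+y^2}\,dy .$$
Since $\ell_h'$ is bounded uniformly in $h$, it suffices to achieve the error $Ch\sqrt{\mathcal I}$.

**Step 1: one step.** We claim that
$$\|Y_h^x-x-W_h-h\ell(x)-hf_h(x)\|_p^2\le Ch^3\lambda(x).\tag{15}$$
If $|x|>h^{-1/2}$, then (6) bounds the left side by $Ch^2(1+|x|)^2\le Ch^3(1+|x|)^4$.

Now let $|x|\le h^{-1/2}$, $Y=Y^x$ and $R=\sup_{s\le h}|Y_s-x|$. By (6), $\|R\|_q\le C_q\sqrt h$ for all $q$. So $\int_0^h(\ell(Y_s)-\ell(x))\,ds$ has norm at most $Ch^{3/2}$. By (2) and Itô's formula,
$$\begin{aligned}\int_0^h\big(f(Y_s)-f_h(x)\big)ds={}&\int_0^h\big(f_h(Y_s)-f_h(x)\big)ds-2h\big(f_h(Y_h)-f_h(x)\big)\\&+2h\int_0^hf_h'(Y_s)\,dW_s+2h\int_0^hf_h'(Y_s)b(Y_s)\,ds .\end{aligned}$$
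Since $|f_h'|\le Ch^{-1/2}$, the last term has norm at most $Ch^{3/2}(1+|x|)$.

Let $L_h^y$ be the local time of $Y$. Apply Cauchy–Schwarz to the first two terms, and the Burkholder–Davis–Gundy inequality and the occupation formula to the third. Their squared $L^p$ norms are at most
$$Ch^2\Big\|\int g(y)\,(R+L_h^y)\,\mathbf 1\{R\ge|y-x|\}\,dy\Big\|_{p/2}.$$
Tanaka's formula gives $\|L_h^y\|_p\le C\sqrt h$. By the Hölder and Markov inequalities,
$$\|(R+L_h^y)\mathbf 1\{R\ge|y-x|\}\|_{p/2}\le Ch\,\omega(y-x).$$
Minkowski's inequality now gives (15).

**Step 2: summation.** We claim that
$$\Big\|h\sum_{i=0}^{n-1}\lambda(X_{ih})\Big\|_{p/2}\le C\mathcal I.\tag{16}$$
The polynomial part of $\lambda$ is handled by the moment bounds for $X$.

From the form of $\omega$ we have $\psi(x)\le(1+|x-y|/\sqrt h)^4\psi(y)$. For $|x|\le h^{-1/2}$ we also have $\mathbb P(R\le C\sqrt h)\ge\frac12$. Hence, for such $x$,
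$$h\psi(x)\le C\,\mathbb E\int_0^h\psi(Y_s^x)\,ds.$$
By the Markov property and (14), the remaining part of (16) is at most
$$C\Big\|\int_0^1\psi(X_s)\,ds\Big\|_{p/2}\le C\int\psi(y)\,\|L_1^y(X)\|_{p/2}\,dy\le C\int\frac{\psi(y)}{1+y^2}\,dy\le C\mathcal I .$$
For the middle inequality, $L_1^y(X)$ has moments bounded uniformly in $y$ and vanishes unless $\sup|X|\ge|y|$. For the last, use $(1+(y+z)^2)^{-1}\le2(1+z^2)(1+y^2)^{-1}$ and $\int\omega(z)(1+z^2)\,dz\le C$.

**Step 3: the approximation.** Let $U^u$ solve (5) with initial value $u$. Define $\Psi(u,w)=\mathbb E[U_h^u\mid W_h=w]$ by integrating out the Brownian bridge. With $w_i=W_{ih}-W_{(i-1)h}$ and $U_i=G(X_{ih})$, put
$$\hat U_0=U_0,\qquad\hat U_i=\Psi(\hat U_{i-1},w_i),\qquad\eta_i=U_i-\Psi(U_{i-1},w_i).$$
The $\eta_i$ are martingale differences. Conditional expectation is within a factor $2$ of the best $L^p$ approximation, and $G$ is Lipschitz. So (15) gives
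$$(\mathbb E_{i-1}|\eta_i|^p)^{2/p}\le Ch^3\lambda(X_{(i-1)h}).$$
By (13), (16) and $\sum z_i^{p/2}\le(\sum z_i)^{p/2}$, we get $\|\sum_{i\le k}\eta_i\|_p^2\le Ch^2\mathcal I$ for all $k\le n$.

Put $\Delta_i=U_i-\hat U_i$ and write $\Delta_i=\Delta_{i-1}+\eta_i+r_i$. Since (5) has Lipschitz coefficients, the variable $U_h^u-U_h^{u'}-(u-u')$ has mean $O(h|u-u'|)$ and $L^p$ norm $O(\sqrt h\,|u-u'|)$. Consequently,
$$|\mathbb E_{i-1}r_i|\le Ch|\Delta_{i-1}|,\qquad\|r_i\|_p\le C\sqrt h\,\|\Delta_{i-1}\|_p .$$
Applying (12) to $r_i-\mathbb E_{i-1}r_i$, we obtain
$$\|\Delta_k\|_p^2\le Ch^2\mathcal I+Ch\sum_{i<k}\|\Delta_i\|_p^2 .$$
Gronwall's lemma gives $\|X_1-G^{-1}(\hat U_n)\|_p\le Ch\sqrt{\mathcal I}$. ∎

**Proof of Theorem 2(b).** The lower bound is Theorem 1(a) with $I=\mathbb R$. Condition (G) holds in both cases.

In the first case $(1-\chi)b$ is Lipschitz, so $|b_h'|\le|(\chi b)_h'|+C$ on $\mathbb R$. In the periodic case the same inequality holds on $K$, because $(1-\chi)b$ is bounded and vanishes near $K$. Periodicity then gives $\int b_h'(y)^2(1+y^2)^{-1}dy\le C\int_K(b_h')^2$. In both cases, part (a) and (2) give the upper bound.

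In the periodic case these inequalities also show that $e_p(n)\asymp h(1+\|b_h'\|_{L^2(K)})$. Parseval's identity gives (3). The term $1$ is absorbed because $b$ is not a.e. constant. ∎

**Proof of Corollary 2.** For $j\ge0$ put $E_j=\int_{2^j\le|k|<2^{j+1}}|\widehat{\chi b}|^2$. By Theorem 2(b),
$$e_p(n)^2\asymp n^{-2}+\sum_j\frac{4^j}{(n+4^j)^{2}}\,E_j .$$
Membership of $\chi b$ in $B^s_{2,\infty}$ means $E_j=O(4^{-js})$. Summing two geometric series gives one direction of statement 1, and taking $n=4^j$ gives the other. Statement 2 follows from $\sum_nn^s4^j(n+4^j)^{-2}\asymp4^{js}$. Statement 3 follows on multiplying by $n^2$ and using monotone convergence. ∎

**Example.** Let $b(x)=\sum_{j\ge1}j^{-\beta}2^{-\alpha j}\sin(2^jx)$ with $0<\alpha<1$ and $\beta\in\mathbb R$. These are the Weierstrass-type series underlying [8]. Formula (3) gives the exact order
$$e_p(n)\asymp n^{-(1+\alpha)/2}\,(\log(n+1))^{-\beta}\qquad\text{for every }p\in[1,\infty).$$

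## 6. Proof of Theorem 3

Here $d=1$, $(\mathcal F_t)$ is the filtration of $W$, and $b=\ell+f$ with $f$ compactly supported and of bounded variation.

**Step 1: the one-step variance concentrates at the jumps.** By Lemma 4, $m(k)/k^2$ is integrable. So
$$\mathcal K(z)=\frac1{2\pi}\int e^{ikz}\,\frac{m(k)}{k^2}\,dk$$
is continuous and vanishes at infinity. A Gaussian computation gives
$$m(k)=\int_0^1\!\!\int_0^1\big(e^{-k^2|s-t|/2}-e^{-k^2(s+t-2st)/2}\big)\,ds\,dt .$$
Using $\int(1-e^{-ak^2/2})k^{-2}dk=\sqrt{2\pi a}$, we find
$$\sqrt{2\pi}\,\mathcal K(0)=\int_0^1\!\!\int_0^1\big(\sqrt{s+t-2st}-\sqrt{|s-t|}\big)\,ds\,dt=\frac{10}9-\frac{\sqrt2}3\log(1+\sqrt2)-\frac8{15}.$$
For the first square root, integrate in $t$ and substitute $s=\sin^2\vartheta$. Thus $\mathcal K(0)=\kappa$.

For $\chi\in C_c^\infty$, the derivative of $\chi b$ is a finite signed measure $\gamma$, and
$$\frac{h^2}{2\pi}\int|\widehat{\chi b}(k)|^2m(k\sqrt h)\,dk=h^{5/2}\iint \mathcal K\Big(\frac{x-y}{\sqrt h}\Big)\gamma(dx)\gamma(dy).$$
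By dominated convergence, the double integral tends to $\kappa\sum_\xi\gamma(\{\xi\})^2$ as $h\to0$. Every nonnegative function in $C_c(\mathbb R)$ is a uniform limit of functions $\chi^2$ supported in a common compact set. So (7) gives the vague convergence
$$\nu_h:=h^{-5/2}v_h(x)\,dx\ \longrightarrow\ \kappa\sum_\xi\big(b(\xi+)-b(\xi-)\big)^2\delta_\xi .\tag{17}$$

Choose $a$ with $\operatorname{supp}f\subset[-a+2,a-2]$. In the notation of Section 5, $g\le C/h$ everywhere, $g\le C$ outside $[-a+1,a-1]$, and $\int_{|z|>1}\omega\le Ch^{3/2}$. Hence $\psi(x)\le C$ for $|x|\ge a$, and (15) gives
$$v_h(x)\le Ch^3(1+|x|)^4\qquad(|x|\ge a).\tag{18}$$

**Step 2: an exact decomposition.** Let $\pi$ be a partition $0=t_0<\dots<t_N=1$ with steps $h_i$ and mesh $|\pi|$. Let $\mathcal G=\sigma(W_{t_1},\dots,W_{t_N})$ and $M_i=\mathbb E[X_1\mid\mathcal G\vee\mathcal F_{t_i}]$. The minimal mean square error for these nodes is
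$$\mathbb E\big(X_1-\mathbb E[X_1\mid\mathcal G]\big)^2=\sum_{i=1}^NV_i,\qquad V_i=\mathbb E(M_i-M_{i-1})^2 .$$
We have $M_i=\Phi_i(X_{t_i})$, where the random function $\Phi_i(x)=\mathbb E[X_1^{t_i,x}\mid\mathcal G]$ depends only on the grid increments after $t_i$. Moreover, $M_{i-1}$ is obtained from $M_i$ by integrating out the Brownian bridge on $[t_{i-1},t_i]$.

Let $X_i'$ be obtained from $X_{t_i}$ by replacing that bridge with an independent copy. Since $\Phi_i$ is independent of $(X_{t_i},X_i')$,
$$V_i=\tfrac12\mathbb E\big(\Phi_i(X_{t_i})-\Phi_i(X_i')\big)^2=\tfrac12\mathbb E\big[(X_{t_i}-X_i')^2\,Q_\pi(t_i,X_{t_i},X_i')\big],\tag{19}$$
where $Q_\pi(t,x,y)=\|\mathbb E[D^{t,x,y}\mid\mathcal G]\|_2^2\le C$. Also,
$$\tfrac12\mathbb E\big[(X_{t_i}-X_i')^2\mid X_{t_{i-1}}=x\big]=v_{h_i}(x).$$
So Lemma 2, (6), (17) and (18) give, for small mesh,
$$V_1\le Ch_1^2,\qquad V_i\le Ch_i^{5/2}t_{i-1}^{-1/2}\quad(i\ge2).\tag{20}$$

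**Step 3: asymptotics of $V_i$.** As $|\pi|\to0$, the contractions $\mathbb E[\,\cdot\mid\mathcal G]$ converge strongly to the identity on $L^2(\mathcal F_1)$, and hence uniformly on compact subsets. By Lemma 1, $Q_\pi(t,x,y)$ therefore converges locally uniformly to the continuous function $\mathbb E(D^{t,x,y})^2$. On the diagonal this function equals $Q(t,x)$.

Given $X_{t_{i-1}}=x$ with $|x|\le a+1$, both $X_{t_i}$ and $X_i'$ lie within $h_i^{1/4}$ of $x$, except with probability $O(h_i^6)$, by (6). The right side of (19), conditioned on $X_{t_{i-1}}=x$, is thus
$$\big(Q(t_{i-1},x)+o(1)\big)v_{h_i}(x)+O(h_i^3),$$
uniformly in such $x$ and in $i$. By (18), the values $|x|\ge a$ contribute $O(h_i^3)$ to $V_i$.

Let $\zeta$ be a continuous function with $\mathbf 1_{[-a,a]}\le\zeta\le\mathbf 1_{[-a-1,a+1]}$, and fix $\tau>0$. Uniformly over all $i$ with $t_{i-1}\ge\tau$,
$$h_i^{-5/2}V_i=\int\zeta(x)\,Q(t_{i-1},x)\,p_{t_{i-1}}(x)\,\nu_{h_i}(dx)+o(1)=\kappa\rho(t_{i-1})+o(1).\tag{21}$$
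The last step follows from (17). It is uniform because the functions $\zeta\,Q(t,\cdot)\,p_t$, $t\in[\tau,1]$, form a compact set in the supremum norm. By Lemmas 1 and 2, $\rho$ is continuous on $(0,1]$ and $\rho(t)\le Ct^{-1/2}$.

**Step 4: optimizing the nodes.** Given any $n$ nodes, add $\lceil\sqrt n\rceil$ equidistant ones. This does not increase the error, and it gives a partition with $N\le n+\lceil\sqrt n\rceil$ and $|\pi|\le n^{-1/2}$. By Hölder's inequality and (21),
$$\sum_iV_i\ge N^{-3/2}\Big(\sum_iV_i^{2/5}\Big)^{5/2}\ge n^{-3/2}\Big(\kappa\Big(\int_\tau^1\rho^{2/5}\Big)^{5/2}-o(1)\Big),$$
uniformly in the nodes. Letting $\tau\to0$ gives
$$\liminf_{n\to\infty} n^{3/2}e_2(n)^2\ge\kappa\Big(\int_0^1\rho^{2/5}\Big)^{5/2}.$$

Conversely, let $w$ be a continuous, strictly positive probability density on $[0,1]$, and define nodes by $\int_0^{t_i}w=i/n$. Then $nh_iw(t_{i-1})\to1$ uniformly in $i$. By (20), the cells with $t_{i-1}<\tau$ contribute at most $C_w(n^{-2}+n^{-3/2}\sqrt\tau)$. Together with (21), this gives
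$$n^{3/2}\sum_iV_i\longrightarrow\kappa\int_0^1\rho\,w^{-3/2}.$$
The choice $w=1$ proves the statement on equidistant nodes.

Finally, take $w(t)$ proportional to $(\rho(t\vee\delta)+\epsilon)^{2/5}$, and let first $\delta\to0$ and then $\epsilon\to0$. By dominated convergence, $\int_0^1\rho\,w^{-3/2}\to(\int_0^1\rho^{2/5})^{5/2}$. This is the matching upper bound. ∎
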